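# Sharp Limits on the Critical Current Exponent of Inhomogeneous Superconductors and the Quadratic Law in MgCNi₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far microstructure can change the temperature dependence of the depairing current in Ginzburg-Landau theory. For a conductor of any shape and any profile of mean free path, with uniform $T_c$, the local exponent $\alpha=d\ln I_d/d\ln(T_c-T)$ lies between 1 and 3/2. A larger exponent gives a lower bound on the spread of the local $T_c$. We also bound every static current by the normal resistance and the volume, with a constant that each morphology attains as $T\to T_c$. Among planar weak links of given strength, a thin pair-breaking plane has the largest exponent. One such plane reproduces the law $[1-(T/T_c)^2]^2$ reported for MgCNi₃ microfibers to about 4%, without an anomalous penetration depth.

---

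The perovskite MgCNi₃ has long served as a test of whether a nearby ferromagnetic state can alter superconductivity. Young, Moldovan, and Adams [1] found that the critical current density of 80-nm polycrystalline sheaths on carbon fibers follows $J_c=J_0(1-t^2)^2$, where $t=T/T_c$, $T_c=7.8$ K, and $J_0\approx4\times10^7$ A/cm². They saw no crossover to the Ginzburg-Landau (G-L) exponent 3/2, and $J_0$ matched their estimate of the depairing current. They inferred that the exponent is not caused by morphology and that it reflects an anomalous penetration depth $\lambda$. Li, Belitz, and Kirkpatrick [2] then obtained exponents up to about 2.2 from $J_c\propto H_c/\lambda$ near a ferromagnetic instability. Single crystals, however, show a conventional, fully gapped $\lambda(T)$ [3].

The role of morphology has been studied for particular junctions and arrays [4–10], particular shapes [11], and weak disorder [12]. We know of no result that says which exponents an arbitrary microstructure can produce. In this Letter we give such a result, without any expansion in the strength of the disorder. It shows that geometry and nonmagnetic scattering cannot give a depairing exponent of 2. We then show that a pair-breaking boundary passes both of the tests used in Ref. [1] to exclude weak links. The work is analytical, and no new measurements are reported.

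Consider a wire that is periodic along its axis, with a period as long as we please. One period, with its ends identified, is a compact connected region $\Omega$ with smooth boundary. It may be a solid, a film, a shell, or a line. The free energy is

$$F=\int_\Omega\Big[a|D\psi|^2-ms|\psi|^2+\tfrac12m|\psi|^4\Big],\qquad s=\frac{T_c(\mathbf r)-T}{T_0},\tag{1}$$

where $D=\nabla-i\mathbf A$ and $T_0$ is a fixed scale. The functions $a>0$, $m>0$, and $T_c(\mathbf r)$ are smooth and independent of $T$, but otherwise arbitrary. Holes and constrictions enter through $\Omega$, the mean free path and insulating grain boundaries through $a$, and a varying thickness through both $a$ and $m$. The last two terms share the weight $m$, as they do in Gor'kov's theory of an $s$-wave superconductor.

Let $T_-$ and $T_+$ be the minimum and maximum of $T_c(\mathbf r)$, and $s_\pm$ the corresponding values of $s$. We take $T<T_-$. When $T_c$ is uniform we set $T_0=T_c$, so that $s=\tau\equiv1-t$.

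A stationary state obeys $D\cdot(aD\psi)+m(s-|\psi|^2)\psi=0$, with $\mathbf n\cdot D\psi=0$ at the surface. Its current density is $\mathbf j=a\,\mathrm{Im}(\psi^*D\psi)$, and $I$ is the flux of $\mathbf j$ through a cross section. Any phase advance per period is absorbed into $\mathbf A$.

We define the *depairing current* $I_d(T)$ as the supremum of $I$ over all stationary states and all smooth periodic $\mathbf A$. No applied field, self-field, or arrangement of pinned vortices can give a larger static current. We show below that $I_d$ is approached by stable vortex-free states. It equals the ordinary zero-field critical current when the sample varies only along its axis and the self-field is negligible.

Our main result is that, *for every morphology and all* $T_1<T_2<T_-$,

$$\left(\frac{T_--T_2}{T_--T_1}\right)^{3/2}\le\frac{I_d(T_2)}{I_d(T_1)}\le\frac{T_+-T_2}{T_+-T_1}.\tag{2}$$

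For uniform $T_c$ this says that $1\le\alpha\le3/2$ on every temperature interval. Neither number can be improved: a uniform wire has $\alpha=3/2$, and an opaque tunnel barrier approaches $\alpha=1$ [4].

The proof begins by eliminating the phase and the vector potential. Put $\rho=|\psi|^2$. For a stationary state,

$$\tfrac12\nabla\cdot(a\nabla\rho)=a|D\psi|^2-m(s-\rho)\rho,\qquad \rho|D\psi|^2=\tfrac14|\nabla\rho|^2+|\mathbf j|^2/a^2 .$$

Combining these gives an identity that holds even at vortex cores:

$$N[\rho]\equiv G[\rho]+m(s\rho^2-\rho^3)=\frac{|\mathbf j|^2}{a},\qquad G[\rho]\equiv\tfrac14\nabla\cdot(a\nabla\rho^2)-\tfrac34a|\nabla\rho|^2.\tag{3}$$

Call a smooth pair $(\rho,\mathbf j)$ *admissible* if $\rho\ge0$, $\nabla\cdot\mathbf j=0$, $\mathbf n\cdot\nabla\rho=\mathbf n\cdot\mathbf j=0$ at the surface, and $N[\rho]\ge|\mathbf j|^2/a$ everywhere. We need three properties.

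(i) In terms of $v=\rho^2=|\psi|^4>0$,

$$N=\tfrac14\nabla\cdot(a\nabla v)-\tfrac3{16}\,a\frac{|\nabla v|^2}{v}+m\,(sv-v^{3/2}).\tag{4}$$

Every term is concave in $v$. The admissible pairs $(v,\mathbf j)$ therefore form a convex set.

(ii) If $\tilde\rho^2=c\rho^2+k$ with constants $c,k>0$, then $|\nabla\tilde\rho|^2\le c|\nabla\rho|^2$. Hence $G[\tilde\rho]\ge cG[\rho]$.

(iii) An admissible $\rho$ satisfies $\rho\le s_+$. Indeed, at a maximum of $\rho$ the gradient vanishes and the Hessian is nonpositive, also on the surface because $\mathbf n\cdot\nabla\rho=0$. There $G\le0$, and $N\ge0$ forces $\rho\le s$.

We next show that *if $(\rho,\mathbf j)$ is admissible with $I>0$, and $0<\theta<1$, then for a suitable $\mathbf A$ there is a stable vortex-free state with current density $\theta\mathbf j$.* Choose $c$ with $\theta^2<c<1$, and set $\tilde v=\tilde\rho^2=c\rho^2+(1-c)s_-^2$. By (ii) and the concavity of $sv-v^{3/2}$, we have $N[\tilde\rho]\ge c|\mathbf j|^2/a$. Since $G[f^2]=f^3\nabla\cdot(a\nabla f)$, the positive function $\tilde v^{1/4}$ is a subsolution of

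$$\nabla\cdot(a\nabla f)+m(s-f^2)f=\frac{\theta^2|\mathbf j|^2}{af^3},\qquad\mathbf n\cdot\nabla f=0.\tag{5}$$

The constant $\sqrt{s_+}$ is a supersolution, and by (iii) it lies above $\tilde v^{1/4}$. A semilinear elliptic problem of this kind has a smooth solution between any ordered subsolution and supersolution, obtained by monotone iteration [13]. Let $f$ be that solution and let $\mathbf q=\theta\mathbf j/(af^2)$. Then $\psi=f$, with $\mathbf A=-\mathbf q$, is the required state.

To test its stability, write the perturbed state as $(f+\eta)e^{i\chi}$. The quadratic part of $F$ is

$$\delta^2F=\int\Big[\eta L\eta+a|f\nabla\chi+2\eta\mathbf q|^2\Big],\qquad L=-\nabla\cdot a\nabla+m(3f^2-s)-3a|\mathbf q|^2.\tag{6}$$

The linearization of $N$ under $f\to f+\eta$ is $-f^3L\eta$. Put $\eta_0=(f^4-\tilde v)/4f^3\ge0$. A concave function lies below its tangent, so (i) gives

$$f^3L\eta_0\ge N[\tilde\rho]-N[f^2]\ge(c-\theta^2)|\mathbf j|^2/a .$$

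Thus $L\eta_0$ is nonnegative and not identically zero. Integrating it against the positive ground state of $L$ shows that the lowest eigenvalue of $L$ is positive. The same eigenfunction is the ground state on any number of periods. Hence $\delta^2F>0$ for every perturbation except a constant phase rotation.

It follows that $I_d$ is the supremum of $I$ over admissible pairs, which is a convex optimization problem. Suppose now that the sample is a cylinder or tube whose coefficients depend only on the axial coordinate. By (i), an admissible pair with $v>0$ remains admissible when $v$ and the axial current density are averaged over the cross section. The construction above then gives an axial $\mathbf A$ that depends only on the axial coordinate, and so has zero curl. In this case $I_d$ is the zero-field critical current, as claimed.

We can now prove Eq. (2). For the left inequality, let $(\rho,\mathbf j)$ be admissible at $T_1$. Write $s=\sigma+g(\mathbf r)$ at $T_1$, where $\sigma=s_-(T_1)$ and $g\ge0$. At $T_2$ we have $s=r\sigma+g$, with $r=(T_--T_2)/(T_--T_1)<1$.

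The function $P_\sigma(v)=\sigma v-v^{3/2}$ is concave, is largest at $v_*=4\sigma^2/9$, and obeys $P_{r\sigma}(r^2v)=r^3P_\sigma(v)$. Define

$$\tilde v=r^2\big[rv+(1-r)v_*\big].\tag{7}$$

Then

$$P_{r\sigma}(\tilde v)\ge r^3\big[rP_\sigma(v)+(1-r)P_\sigma(v_*)\big]\ge r^3P_\sigma(v).$$

Also $g\tilde v\ge r^3gv$, and $G[\tilde\rho]\ge r^3G[\rho]$ by (ii). Adding the three inequalities shows that $(\tilde\rho,r^{3/2}\mathbf j)$ is admissible at $T_2$.

For the right inequality, let $(\rho,\mathbf j)$ be admissible at $T_2$, and put $R=s_+(T_1)/s_+(T_2)>1$. By (iii),

$$s(T_1)-s(T_2)=(R-1)s_+(T_2)\ge(R-1)\rho .$$

Hence $s(T_1)-R\rho\ge s(T_2)-\rho$. Since $G[R\rho]=R^2G[\rho]$, the pair $(R\rho,R\mathbf j)$ is admissible at $T_1$. Taking suprema completes the proof of Eq. (2).

Subsolution methods are standard for equations like (5), notably the Lichnerowicz equation of general relativity [14]. The ingredients added here are the concavity in $|\psi|^4$ and the map (7).

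Equation (3) also fixes the magnitude of the current. Take $T_c$ uniform. Let $h$ solve $\nabla\cdot(a\nabla h)=0$ with $\mathbf n\cdot\nabla h=0$, increasing by 1 per period. Define $K=\int a|\nabla h|^2$ and $M=\int m$. *Every stationary state, in any field, satisfies*

$$I^2\le\tfrac4{27}KM\tau^3.\tag{8}$$

*For every fixed morphology, stable states in zero field attain this bound asymptotically as* $\tau\to0$.

To obtain the bound, note that $I=\int\mathbf j\cdot\nabla h$, so $I^2\le K\int|\mathbf j|^2/a$. (Vignale used a related estimate for persistent currents [15].) Now integrate Eq. (3), using $\int G\le0$ and $\tau\rho^2-\rho^3\le4\tau^3/27$.

To show that it is attained, let $\epsilon=\sqrt\tau$ and take the curl-free potential $\mathbf A=-\epsilon k\nabla h$. Write $\psi=\epsilon ue^{i\epsilon\chi}$, with $u=\bar u+\epsilon^2w$, $\bar u$ constant, and $\int w=\int\chi=0$. With $\mathbf p=k\nabla h+\nabla\chi$, the G-L equations become

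$$\nabla\cdot(a\nabla w)+m(1-u^2)u-a|\mathbf p|^2u=0,\qquad\nabla\cdot(au^2\mathbf p)=0,$$

with Neumann conditions on $w$ and $\chi$. At $\epsilon=0$ they have a solution with $\chi=0$ and $\bar u^2=1-k^2K/M$. Choose $k>0$ so that $\bar u^2>2/3$.

The linearization about this solution is invertible. The second equation determines $\delta\chi$. The integral of the first determines $\delta\bar u$, with coefficient $-2M\bar u^2\ne0$, and the remainder determines $\delta w$. The implicit function theorem in Hölder spaces therefore gives a solution for small $\epsilon$, with

$$I/\tau^{3/2}\to\bar u^2\sqrt{(1-\bar u^2)KM}.$$

By first-order perturbation theory, the lowest eigenvalue of $L$ is $\epsilon^2M(6\bar u^2-4)/|\Omega|+o(\epsilon^2)$. It is positive, so the state is stable by Eq. (6). Letting $\bar u^2$ decrease to 2/3 gives the constant in Eq. (8).

Thus, even for the zero-field critical current of a three-dimensional polycrystal, $I_c/\tau^{3/2}$ never exceeds its limiting value at $T_c$. With uniform $T_c$, a quadratic law cannot persist up to the transition.

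Equation (8) takes a simple form in the weak-coupling dirty limit. There $m=N(0)/\beta$ and $a=\pi\hbar\sigma_N/(16e^2k_BT_c\beta)$, where $\beta=7\zeta(3)/(8\pi^2k_B^2T_c^2)$, $\sigma_N$ is the local normal conductivity, and $N(0)$ is the density of states per spin. The electric current is $4eI/\hbar$, so

$$I_c^2R_N\le\frac{256\pi^5}{1323\,\zeta(3)^2}\,\frac{N(0)\mathcal V\,[k_B(T_c-T)]^3}{\hbar}.\tag{9}$$

The numerical factor is about 41. The microstructure enters only through the normal resistance $R_N$ and the volume $\mathcal V$.

Larger exponents are familiar from links that break pairs. A normal layer gives $\tau^2$ near $T_c$ [5], and crossovers have been calculated for specific interfaces [6–9]. The critical flow through a $\delta$-function barrier is known exactly [7,16]. We now show that this barrier is the extreme case among all planar links.

Take uniform, infinite banks $|x|>\ell$ with $a=m=1$ and $s=\tau$, so that lengths are in units of the G-L length $\xi_0$. In $|x|\le\ell$, let the free energy density be $a(x)|\psi'|^2+W(x)|\psi|^2$. Here $a>0$ and $W\ge0$ are piecewise smooth and independent of $T$, and $W$ may also contain $\delta$ functions. We call this a *passive link*. It may be any stack of insulating and normal layers, symmetric or not. Its critical current $j_c(\tau)$ is the supremum of the currents of bounded solutions, and it cannot exceed the bank value $j_d=(4\tau^3/27)^{1/2}$.

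For $b>0$, define the curve $j_b(\tau)$ through a parameter $0<z<1$:

$$\tau b^2=\frac{z(4+z+z^2)}{(1-z)^3},\qquad j_b\,b^3=\frac{4z^2\sqrt{1+z}}{(1-z)^{9/2}}.\tag{10}$$

Along it, $(j_b/j_d)^2=108z(1+z)/(4+z+z^2)^3$, which increases from 0 to 1. Each point $(\tau,j)$ with $0<j<j_d$ therefore fixes one $z$ and one $b$. At fixed $\tau$, both increase with $j$.

*If a passive link carries the current $j_b(\tau)$ at $\tau$, it carries $j_b(\tau')$ at every $0<\tau'<\tau$. The plane $W=(2/b)\delta(x)$ has $j_c=j_b$ at all $\tau$.* Differentiating Eq. (10) then gives the sharp bound

$$\alpha\le\frac32+\frac{(1-z)^2}{2(1+z)}<2,\tag{11}$$

where $z$ is determined by $j_c/j_d$ at the temperature in question.

To prove this, let $f=|\psi|$ be a bounded solution with current $j$. Let $\rho_\infty$ be the larger root of $j^2=\rho^2(\tau-\rho)$, and let $q^2=\tau-\rho_\infty$. Equation (10) is equivalent to

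$$q^2=\tfrac14z(1+z)\rho_\infty,\qquad\rho_\infty b^2=4z/(1-z)^3 .$$

In the link, $(af')'=Wf+j^2/(af^3)>0$. In the banks, $f''>0$ wherever $f^2>\rho_\infty$. If $f^2$ exceeded $\rho_\infty$ anywhere, $f$ would therefore grow without bound in one direction. Hence $f^2\le\rho_\infty$.

In each bank, $f'^2+U(f^2)$ is constant, where $U(\rho)=\tau\rho-\rho^2/2+j^2/\rho$. On $(0,\rho_\infty]$ the function $U$ has a single minimum and then rises to $U(\rho_\infty)$. If the constant exceeded $U(\rho_\infty)$, the solution would cross $\rho_\infty$ after at most one turning point. Consequently

$$f'^2\le U(\rho_\infty)-U(\rho)=\frac{(\rho_\infty-\rho)^2(\rho-2q^2)}{2\rho}.$$

Writing $\rho=yz\rho_\infty$, this becomes

$$\frac{|f'|}{f}\le\frac{\Lambda(y,z)}{b},\qquad\Lambda=\frac{(1-yz)\sqrt{2y-1-z}}{y(1-z)^{3/2}},\qquad\frac{1+z}2\le y\le\frac1z.\tag{12}$$

Equality holds for the bank solution that rises monotonically to $\rho_\infty$. Direct differentiation gives

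$$\partial_y\ln\Lambda=\frac{(1-y)(1+z+yz)}{y(1-yz)(2y-1-z)},\qquad\partial_z\ln\Lambda=-\frac{(y-1)^2(2+z)}{(1-z)(1-yz)(2y-1-z)}.\tag{13}$$

By the first relation, the maximum of $\Lambda$ over $y$ is $\Lambda(1,z)=1$. For a plane $W=(2/b_0)\delta(x)$, the two outward slopes must add to $2f/b_0$. This requires $b\le b_0$, and $b=b_0$ is realized by the symmetric solution with $y=1$. Thus $j_c=j_{b_0}$, in agreement with Refs. [7,16].

For a general link, move along the curve (10) at fixed $b$ to $\tau'<\tau$. Denote the new values by $z'<z$, $j'$, and $\rho_\infty'$. Inside the link put $\tilde f=\sqrt c\,f$, with $c=z'\rho_\infty'/(z\rho_\infty)$. The quantity

$$\left(\frac{jb}{z\rho_\infty}\right)^2=\frac{1+z}{(1-z)^3}$$

increases with $z$, so $cj\ge j'$. Therefore, in the link,

$$(a\tilde f')'-W\tilde f=\frac{c^2j^2}{a\tilde f^3}\ge\frac{j'^2}{a\tilde f^3}.$$

The rescaling leaves $y$ unchanged at each edge, and the range allowed by Eq. (12) widens. We may thus continue $\tilde f$ into each bank by the monotone solution for $(\tau',j')$. Its outward logarithmic slope is $\Lambda(y,z')/b$. The slope arriving from the link is at most $\Lambda(y,z)/b$, which is no larger by the second relation in Eq. (13).

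Both kinks are therefore convex, and $\tilde f$ is a weak subsolution on the whole line. It is bounded away from zero. Within the link it is largest at an edge, so it lies below the constant supersolution $\sqrt{\tau'}$. Monotone iteration applies on the line, because $-\partial_xa\partial_x+W+\mu$ has a positive inverse on bounded functions for $\mu>0$. It yields a solution with current $j'$, which completes the proof.

We now return to MgCNi₃. Suppose that the law of Ref. [1] describes the depairing current, as was assumed there. The left side of Eq. (2) gives $-d\ln I_d/dT\le3/[2(T_--T)]$. Inserting $(1-t^2)^2$, we find

$$\frac{T_-}{T_c}\le t+\frac{3(1-t^2)}{8t}.\tag{14}$$

At $t=0.9$, this requires a region whose local transition temperature lies at least 0.16 K below $T_c$. No distribution of grain sizes, voids, or insulating barriers can replace it.

The alternative within Eq. (1) is that the measured current is not the depairing current. If $T_c$ is uniform, Eq. (2) and the fitted law at $\tau=0.1$ imply that the current at $\tau=0.01$ is at most 35% of $I_d$. This is possible in a laterally disordered sample, since vortex depinning can have exponents above 3/2 [17].

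The same reasoning applies to the model of Ref. [2], in which the magnetization couples to $\psi$ only through $\mathbf A$. The authors noted that a constant permeability leaves the thin-film critical current unchanged. Because Eq. (3) holds for every $\mathbf A$, the depairing current is unchanged at magnetic criticality as well. Their larger exponents can describe only a threshold below $I_d$.

A single pair-breaking plane does account for the reported law. As $\tau\to0$, Eq. (10) gives $j_b\simeq b\tau^2/4$, so there is no crossover to 3/2 on approaching $T_c$. We take the bank depairing current to be $2^{3/2}J_0\tau^{3/2}$, the limiting form of the estimate in Ref. [1]. Matching the reported amplitude $4J_0\tau^2$ then fixes the only parameter, $b=16/(3\sqrt6)\approx2.2$ in units of $\xi_0$, or roughly 10 nm. With this value,

$$\frac{J_b}{J_0(1-t^2)^2}=\frac{16\sqrt{1+z}\,(1-z)^{3/2}}{(4+z+z^2)^2(1-\tau/2)^2},\qquad\tau=\frac{27z(4+z+z^2)}{128(1-z)^3}.\tag{15}$$

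Table I evaluates this expression down to about 5 K, the lowest temperature measured.

**Table I.** Critical current of one pair-breaking plane relative to the fitted law of Ref. [1].

| $z$ | 0.01 | 0.05 | 0.10 | 0.15 | 0.20 |
|---|---|---|---|---|---|
| $\tau$ | 0.009 | 0.050 | 0.119 | 0.215 | 0.349 |
| $J_b/[J_0(1-t^2)^2]$ | 0.99 | 0.97 | 0.96 | 0.97 | 1.02 |

The two curves agree to about 4%. Hence neither the absence of a crossover nor an extrapolated amplitude equal to the depairing estimate shows that the exponent is intrinsic.

This comparison has limits. It uses the published fit rather than individual data points, and G-L theory has corrections of relative order $\tau$, so the last columns are only indicative. The agreement does not prove that the fibers contain such a plane. We also do not derive the exponential field dependence reported in Ref. [1].

In conclusion, the G-L amplitude equation is concave in $|\psi|^4$, and this confines the depairing exponent of any conductor with uniform $T_c$ to $1\le\alpha\le3/2$. That turns the expectation of Ref. [1], that geometry and ordinary disorder are not responsible for a quadratic depairing current, into a theorem. Pair-breaking inhomogeneity is the exception. Equation (14) gives the minimum amount required, and Eq. (11) gives the largest exponent a passive planar link can produce. The MgCNi₃ law lies close to that extremal curve and needs no unconventional condensate.

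---

[1] D. P. Young, M. Moldovan, and P. W. Adams, arXiv:cond-mat/0312651.

[2] Q. Li, D. Belitz, and T. R. Kirkpatrick, arXiv:cond-mat/0606090.

[3] P. Diener *et al.*, arXiv:1301.1879; R. T. Gordon *et al.*, arXiv:1301.3561.

[4] V. Ambegaokar and A. Baratoff, Phys. Rev. Lett. **10**, 486 (1963).

[5] P. G. de Gennes, Rev. Mod. Phys. **36**, 225 (1964).

[6] M. Yu. Kupriyanov, JETP Lett. **56**, 399 (1992).

[7] F. Sols and J. Ferrer, Phys. Rev. B **49**, 15913 (1994).

[8] Yu. S. Barash, arXiv:1111.7139.

[9] A. I. Blair and D. P. Hampshire, Phys. Rev. Research **4**, 023123 (2022).

[10] J. R. Clem, B. Bumble, S. I. Raider, W. J. Gallagher, and Y. C. Shih, Phys. Rev. B **35**, 6637 (1987).

[11] J. R. Clem and K. K. Berggren, arXiv:1109.4881.

[12] M. A. Skvortsov, O. B. Zuev, and D. I. Fazlizhanova, arXiv:2412.00203.

[13] D. H. Sattinger, Indiana Univ. Math. J. **21**, 979 (1972); H. Amann, SIAM Rev. **18**, 620 (1976).

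[14] E. Hebey, F. Pacard, and D. Pollack, Commun. Math. Phys. **278**, 117 (2008).

[15] G. Vignale, arXiv:cond-mat/9408102.

[16] V. Hakim, Phys. Rev. E **55**, 2835 (1997); D. Taras-Semchuk and J. M. F. Gunn, arXiv:cond-mat/9812268.

[17] R. Griessen *et al.*, Phys. Rev. Lett. **72**, 1910 (1994).
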